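\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\N{\mathbb N}
\DeclareMathOperator{\IDiam}{IDiam}
\DeclareMathOperator{\EDiam}{EDiam}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Diagrams Tame in Every Subdiagram]{Van Kampen Diagrams can be Made Tame\\ in Every Subdiagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayes proved that a finite presentation with no trivial generator has an intrinsic tame filling function equivalent to its intrinsic diameter function $\IDiam$. We prove a hereditary form of this theorem for all finite presentations. Each null-homotopic word has a van Kampen diagram in which every subdiagram is tame from every basepoint on its boundary, and every disc has the least diameter possible for its own boundary word, up to an error linear in its perimeter. We show that the optimal intrinsic tame filling function is $\IDiam(2\lceil t\rceil)$, up to an additive constant, at every half-integer $t$. We also identify the two refinements of $\IDiam$ proposed by Hayes: the subdiagram diameter function is equivalent to $\IDiam$, and the variation-tame filling function is equivalent to filling length.

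\bigskip
\noindent 2020 Mathematics Subject Classification: 20F65; 20F05, 20F06.

\bigskip
\noindent Key words: Tame filling functions, isodiametric functions, filling length, subdiagrams.
\end{abstract}

\section{Introduction}

A filling function of a finite presentation records how large a van Kampen diagram must be, in some chosen sense, to fill a word of given length. Area gives the Dehn function. Distance from the basepoint gives the intrinsic diameter function $\IDiam$ when it is measured in the diagram, and the extrinsic diameter function $\EDiam$ when it is measured in the Cayley graph. The length of the loops needed to contract the boundary gives the filling length function $\FL$. Up to equivalence, these are all quasi-isometry invariants \cite{BR1,BR2,R}.

Area passes well to subdiagrams, since a least-area diagram cannot be improved by refilling a disc inside it. Diameter does not: in a diagram of least diameter, a short loop may surround a needlessly tall peak. Brittenham and Hermiller \cite{BH} introduced tame filling functions to limit such behaviour. They ask that the diagram be swept out by paths from the basepoint to the boundary, none of which returns to distance $t$ after going beyond distance $f(t)$. They showed that any such $f$ bounds $\IDiam$ from above.

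In the other direction, Nu'Man and Riley obtained an intrinsic tame filling function from the Dehn function (see \cite[\S1]{H}). The strongest published result known to us is due to Hayes \cite[Th.~6.4]{H}: if no generator is trivial, then some intrinsic tame filling function is equivalent to $\IDiam$. His proof gives the function $\IDiam(\lceil 2t+\frac52\rceil)+t+O(1)$. It repeatedly refills the members of one nested family of subdiagrams, the icicles of a spanning tree, and it depends on their being nested. In \cite[\S7]{H} he defined the \emph{intrinsic subdiagram diameter function}, which must control all subdiagrams at once, and left open whether it is a finer invariant than $\IDiam$.

Our main result is that all subdiagrams can be controlled at once. Below, $|\partial D|$ is the perimeter of $D$, $\diam(D)$ is the diameter of its own 1-skeleton, and \emph{simply bounded} means homeomorphic to a disc.

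\begin{Th}\label{main}
For every finite presentation there is a constant $C$ such that every null-homotopic word $w$ has a van Kampen diagram with the following properties.
\begin{enumerate}
\item If $E$ is a simply bounded subdiagram, based at any vertex of its boundary, and $u$ is its boundary word, then $\IDiam(E)\le \IDiam(u)+2\ell(u)+C$.
\item Every subdiagram $D$ satisfies $\diam(D)\le 2\IDiam(|\partial D|)+2|\partial D|+C$.
\item Every subdiagram, based at any vertex of its boundary, has a 1-combing that is tame for the function $t\mapsto \IDiam(2\lceil t\rceil)+2\lceil t\rceil+C$.
\item If $w$ has a simply bounded diagram, then every subdiagram $D$ with $|\partial D|<\ell(w)$ satisfies $\diam(D)\le \frac12|\partial D|+C$.
\end{enumerate}
There is also a diagram for $w$ that satisfies \textup{(1)} with $\EDiam$ in place of $\IDiam$.
\end{Th}

Hayes's theorem follows by applying (3) to the whole diagram. Part (2) answers his question: there is an intrinsic subdiagram diameter function equivalent to $\IDiam$, and clearly none is smaller than $\IDiam$. Part (4) says that, however fast $\IDiam$ grows, the difficulty of filling $w$ can be hidden from every loop shorter than $w$. The factor $\frac12$ is best possible, as arcs show. So is the threshold $\ell(w)$, since a diagram is a subdiagram of itself. The hypothesis of (4) holds for all null-homotopic words of length at least 3 if the group is one-ended and no generator is trivial.

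The same construction determines the tame filling function itself, and not only its equivalence class.

\begin{Th}\label{sharp}
For every finite presentation there is a constant $C$ such that
\[t\mapsto \IDiam(2\lceil t\rceil)+C\]
is an intrinsic tame filling function. Every intrinsic tame filling function $g$ satisfies $g(t)\ge\IDiam(2\lceil t\rceil)-1$ for all $t\in\frac12\N$.
\end{Th}

Hayes proposed one other refinement, which bounds the total change of distance along a combing path. It turns out to be a familiar invariant.

\begin{Th}\label{variation}
Every finite presentation has an intrinsic variation-tame filling function equivalent to $\FL$, and every intrinsic variation-tame filling function $g$ satisfies $\FL\preceq g$.
\end{Th}

Thus both of Hayes's refinements are quasi-isometry invariants. Whether the second one grows faster than $\IDiam$ for some group is exactly the comparison of $\FL$ with $\IDiam$ raised by Gromov \cite[\S5C]{Gr}. We do not treat that question here, nor the existence of extrinsic tame filling functions.

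Our proof does not improve subdiagrams one at a time. We cut a diagram open along a geodesic tree and lift it to a plateau of constant height. Each vertex of the plateau is then joined to the basepoint by many disjoint paths that are nearly geodesic. A short loop cannot cut all of these paths, so it surrounds no vertex of the plateau, and the disc that it bounds is crossed everywhere by nearly geodesic chords.

Section 2 fixes definitions and notation.

Section 3 produces diagrams whose boundary is isometrically embedded, by extending a padding argument of Hayes.

Section 4 reduces tameness to a statement about discs, using Hayes's icicles.

Section 5 contains the main construction and describes its subdiagrams.

Section 6 proves Theorems \ref{main} and \ref{sharp}, and Section 7 proves Theorem \ref{variation}.

\section{Preliminary Definitions and Notation}

We follow \cite{BH,H}, except that generators may represent the identity. Fix a finite presentation $\langle A\mid R\rangle$ of a group $G$, with nonempty relators and Cayley 2-complex $X$. A \emph{letter} is an element of $A^{\pm1}$, and $\ell(w)$ is the length of a word $w$. Let $\rho\ge2$ be an upper bound for the lengths of the relators. We write $O(1)$ for a quantity bounded in terms of the presentation alone.

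A \emph{(van Kampen) diagram} for $w$ is a finite contractible combinatorial 2-complex $\Delta$ in the plane, labeled in the usual way, whose boundary circuit reads $w$ from a basepoint $*$. As in \cite{BH,H}, diagrams need not be reduced. There is a label-preserving combinatorial map $\pi:\Delta\to X$ with $\pi(*)=1$. Let $d$ be the path metric of $\Delta^{(1)}$. With maxima taken over vertices, put
\begin{align*}
\IDiam(\Delta)&=\max d(*,x), & \EDiam(\Delta)&=\max d_X(1,\pi(x)),\\
\diam(\Delta)&=\max d(x,y), & \depth(\Delta)&=\max d(x,\partial\Delta).
\end{align*}
For $\mu\in\{\IDiam,\EDiam\}$, let $\mu(w)$ be the least value of $\mu$ on a diagram for $w$, and let $\mu(n)$ be the largest value of $\mu(w)$ for null-homotopic $w$ with $\ell(w)\le n$. A cyclic permutation of $w$ changes $\mu(w)$ by at most $\ell(w)/2$.

A \emph{subdiagram} is a connected, simply connected subcomplex $D$, with its own path metric. Its \emph{perimeter} $|\partial D|$ is the length of its boundary circuit. Clearly
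\begin{equation}\label{depth}
\IDiam(D)\le\depth(D)+\tfrac12|\partial D|,\qquad \diam(D)\le2\depth(D)+\tfrac12|\partial D|.
\end{equation}
A diagram is \emph{geodesically bounded} if each boundary vertex is joined to $*$ by a geodesic in the boundary. The \emph{pieces} of a diagram are its maximal simply bounded subdiagrams and its edges that lie on no 2-cell. They are joined at vertices in a tree-like pattern, and their perimeters add up to that of the diagram. We base each piece at the vertex where paths from $*$ enter it.

The \emph{coarse distance} $d(*,\cdot)$ takes values in $\N[\frac14]=\frac14\N$. On an open edge it is $\frac12$ plus the smaller of the values at the endpoints. On an open 2-cell it is the largest value on an open edge of its boundary, minus $\frac14$. A \emph{1-combing} of $\Delta$ (cf.\ \cite{MT}) is a continuous map $\Psi:\partial\Delta\times[0,1]\to\Delta$ such that $\Psi(x,\cdot)$ runs from $*$ to $x$, lies in $\Delta^{(1)}$ if $x$ is a vertex, and is constant if $x=*$.

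\begin{Def}
Let $f:\N[\frac14]\to\N[\frac14]$ be non-decreasing. A 1-combing $\Psi$ is \emph{$f$-tame} if $d(*,\Psi(x,s))\le f(d(*,\Psi(x,s')))$ whenever $s\le s'$. We call $f$ an \emph{intrinsic tame filling function} if every null-homotopic word has a diagram with an $f$-tame 1-combing.

A non-decreasing $f:\N\to\N$ is an \emph{intrinsic subdiagram diameter function} if every null-homotopic word has a diagram all of whose subdiagrams satisfy $\diam(D)\le f(|\partial D|)$.
\end{Def}

For non-decreasing functions, write $f\preceq g$ if $f(t)\le Cg(C\lceil t\rceil+C)+Ct+C$ for some $C\in\N$ and all $t$. They are \emph{equivalent} if $f\preceq g$ and $g\preceq f$.

\section{Taut Diagrams}

We will need to fill small faces without creating shortcuts, using only the given relators.

\begin{Def}
Let $p_0=*,p_1,\dots,p_{m-1}$ be the successive vertices of the boundary circuit of a diagram, where $m\ge3$. The diagram is \emph{taut} if $d(p_i,p_j)=\min\{|i-j|,\,m-|i-j|\}$ for all $i$ and $j$.
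\end{Def}

A taut diagram is simply bounded. If we glue it into a face of a plane complex, along the boundary walk of that face, then \emph{distances between old vertices do not change}. Indeed, any excursion into the taut diagram can be replaced by a part of the boundary walk that is no longer.

\begin{Def}
For letters $a$ and $b$, an \emph{$(a,b)$-square} is a simply bounded diagram for $a^{-1}bb^{-1}a$. Its boundary has four distinct vertices $x,p,y,p'$, with $a$-edges from $p$ and $p'$ to $x$, and $b$-edges from $p$ and $p'$ to $y$. Write $a\sim b$ if an $(a,b)$-square exists.

A \emph{corner} of a word is a pair of cyclically consecutive letters. A word is \emph{good} if it is null-homotopic, has length at least 3, and $a\sim b$ for each of its corners $a^{-1}b$.
\end{Def}

\begin{Lemma}\label{squares}
\begin{enumerate}
\item The boundary word of a simply bounded diagram of perimeter at least 3 is good.
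\item The relation $\sim$ is symmetric and transitive. If $a\sim b$, then there is a taut $(a,b)$-square.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Given a corner $a^{-1}b$, glue the diagram to its mirror image along the rest of the boundary. This is a nontrivial simple arc, so the result is an $(a,b)$-square.

(2) An $(a,b)$-square based at $y$ is a $(b,a)$-square. Gluing an $(a,b)$-square to a $(b,c)$-square along their boundary paths labeled $bb^{-1}$ gives an $(a,c)$-square. In it, $x$ and $y$ are not adjacent, since they lie on opposite sides of the gluing path.

If $a\sim b$, then $b\sim b$, so there is an $(a,b)$-square in which $x$ and $y$ are not adjacent. Double it along the path $x,p',y$. In the resulting square neither pair of opposite vertices is adjacent, so it is taut.
\end{proof}

The next proof adapts that of \cite[Prop.~5.3]{H}, where part (2) is obtained for $\IDiam$ when no generator is trivial. Using taut squares lets us control all distances between boundary vertices.

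\begin{Prop}\label{taut}
Let $u$ be a good word and $\Delta$ a diagram for $u$.
\begin{enumerate}
\item There is a taut diagram for $u$.
\item There is a simply and geodesically bounded diagram $\Delta'$ for $u$ with
\[\IDiam(\Delta')\le\max\{\IDiam(\Delta),\tfrac12\ell(u)+O(1)\},\quad \EDiam(\Delta')\le\EDiam(\Delta)+O(1).\]
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a taut square for each pair $a\sim b$. Let $p_0,\dots,p_{m-1}$ be the boundary circuit, with indices modulo $m=\ell(u)$. To \emph{push out} $p_i$, draw a new path $p_{i-1},p_i',p_{i+1}$ in the outer face, alongside the walk $p_{i-1},p_i,p_{i+1}$ and with the same label. Fill the face between them with the chosen taut square. This gives a diagram for $u$ in which $p_i'$ takes the place of $p_i$. Distances between old vertices are unchanged, and every old vertex $q$ satisfies
\[d(p_i',q)=1+\min\{d(p_{i-1},q),d(p_{i+1},q)\}\ge d(p_i,q).\]
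So none of the numbers $d(p_i,p_j)$ decreases, and they are all at most $m/2$. Perform push-outs for as long as one of these numbers can be increased. We arrive at a diagram in which
\begin{equation}\label{step}
d(p_i,p_j)=1+\min\{d(p_{i-1},p_j),d(p_{i+1},p_j)\}
\end{equation}
whenever $i\ne j$. Starting at position $i$ and always stepping to a neighbouring position nearer to $p_j$, we reach position $j$ in exactly $d(p_i,p_j)$ steps. Hence the diagram is taut.

For (2), allow push-outs only at positions $i\neq0$. We then obtain \eqref{step} for all $i\ne0$ and $j\ne i$. So the $p_i$ are distinct, and taking $j=0$ shows that the diagram is geodesically bounded. Each new vertex is within $O(1)$ of a vertex that was on the boundary at some stage. Such a vertex is within $m/2$ of $*$, and it maps to a vertex of the loop $u$ in $X$. Both inequalities follow.
\end{proof}

Fix a taut diagram for each good word of length at most 8, and call these diagrams \emph{tiles}. Let $K$ bound their diameters.

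\section{1-combings from Discs}

The 1-combing in the next lemma is that of \cite[Prop.~4.2]{H}. We recall its construction in a form that allows trivial generators.

\begin{Lemma}\label{icicles}
Let $D$ be a diagram and let $\varphi:\N\to\N$ be non-decreasing, with $\varphi(k)\ge k$. Suppose that the following holds for every $k$ and every simply bounded subdiagram $E$: if all vertices of $\partial E$ are within $k$ of $*$ and $|\partial E|\le2(k-d(*,E))$, then all vertices of $E$ are within $\varphi(k)$ of $*$. Then $D$ has a 1-combing that is tame for $t\mapsto\varphi(\lceil t\rceil)+1$.
\end{Lemma}

\begin{proof}
Let $T$ be a spanning tree of geodesics out of $*$. An edge $e\not\subseteq T$ forms a simple circuit with a path in $T$. Let $E_e$ be the disc bounded by this circuit, and let $\theta(e)$ be the 2-cell of $E_e$ adjacent to $e$. The \emph{icicle} $I_e$ is the union of $E_e$ and the paths in $T$ from $*$ to the endpoints of $e$.

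The edges outside $T$ are dual to a spanning tree of the dual graph. So $\theta$ is a bijection onto the 2-cells, and we can collapse the pairs $(e,\theta(e))$ one at a time, working inwards from the outer face. Then collapse $T$ to $*$. The tracks of the boundary points under this deformation, run backwards, form a 1-combing. Each collapse carries each icicle into itself. Thus a combing path lies in $I_e$ at all times before any visit to $I_e$. Likewise, before a visit to a point of $T$ it lies on the path in $T$ from $*$ to that point.

Consider a point at coarse distance $t$ on a combing path, and put $k=\lceil t\rceil$. If it is in $T$, all earlier points are at distance at most $t$. Otherwise it is in the interior of $e$ or of $\theta(e)$ for some $e\not\subseteq T$, and the coarse distance to $e$ is at most $k-\frac12$. The endpoints of $e$ are then within $k-1$ and $k$ of $*$, so the hypothesis applies to $E_e$. Hence all of $I_e$ is at coarse distance at most $\varphi(k)+1$.
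\end{proof}

\section{Constructing Mountains}

\begin{Def}
A \emph{frame} for a good word $w$ of length $n$ consists of the following data.
\begin{enumerate}
\item A labeled graph $Y=T\cup e$, where $T$ is a finite tree with root $*$ and $e$ is an additional edge from $y$ to $z$. Write $[*,t]$ for the path in $T$ from $*$ to $t$, and $|t|$ for its length. We require that $[*,y]\,e\,[*,z]^{-1}$ reads $w$ and that $|y|$ and $|z|$ differ by at most 1. We also require that any two edges leaving the same vertex of $Y$, equal or not, have $\sim$-related labels.
\item A walk $z=t_0,t_1,\dots,t_M=y$ in $T$, and a diagram $\Pi$, the \emph{plateau}, whose boundary circuit $q_0,\dots,q_M,q_0$ reads the label of this walk followed by the label of $e$.
\end{enumerate}
The \emph{height} of the frame is $H=2+\max_t|t|$.
\end{Def}

Note that $|y|+|z|=n-1$ and $H\ge\lfloor n/2\rfloor+2$. Given a frame and an integer $N\ge1$, we build a diagram $\Delta$ for $w$.

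For each vertex $t$ of $T$, choose a walk $c_t$ from $*$ to $t$, of length $H$ or $H+1$, that follows $[*,t]$ and then goes back and forth along one edge of $T$. Place $\Pi$ in a sphere, and take a new vertex $*$ outside it. For each $k$, join $*$ to the position $q_k$ by $N$ paths labeled like $c_{t_k}$. Call these paths \emph{columns}, and draw them disjoint except at their ends. They cut the complement of $\Pi$ into \emph{strips}. The strip along the edge $q_Mq_0$ is the \emph{seam}.

Consider a strip other than the seam. Its columns are labeled like $c_t$ and $c_{t'}$, where $t$ and $t'$ are equal or adjacent. So the $i$th vertices of $c_t$ and $c_{t'}$ are within distance 3 in $T$, and they are joined by a walk in $T$ of length 1, 2 or 3. (Use a backtrack if they coincide.) For $1\le i\le H-1$, join the $i$th vertices of the two columns by a new path, a \emph{rung}, labeled like such a walk.

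The seam has columns labeled like $c_y$ and $c_z$. Join vertex number $|y|$ of the first to vertex number $|z|$ of the second by an edge labeled like $e$. We call this edge and its ends $e$, $y$ and $z$ again. For $\lfloor n/2\rfloor<i\le H-1$, add a rung labeled like a walk in $Y$ of length at most 3 that crosses $e$ once. The part of the seam between $*$ and $e$ becomes the outer face. Its boundary reads $w$.

Every other new face has perimeter between 3 and 8. It reads the label of a closed walk that is null-homotopic in $Y$, so its label is freely trivial, and is good by condition (1). Fill it with a tile. This completes $\Delta$. The tiles play the part that degenerate cells play in the 0-refinements of \cite{O}.

\begin{Lemma}\label{levels}
The diagram $\Delta$ is simply and geodesically bounded. For $i\le H$, the $i$th vertex of a column is at distance $i$ from $*$, and every vertex of $\Pi$ is at distance at least $H$. The length of a subpath of a column exceeds the distance between its ends by at most 1. Every vertex outside $\Pi$ is within $K$ of a column.
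\end{Lemma}

\begin{proof}
Give level $\min\{i,H\}$ to the $i$th vertex of a column, level $H$ to all vertices of $\Pi$, and the level of its ends to each inner vertex of a rung. Before the tiles are added, the levels of adjacent vertices differ by at most 1. Adding tiles does not change distances. So the distance between two of these vertices is at least the difference of their levels, which gives the second and third sentences. The first follows because $\partial\Delta$ consists of $e$ and initial segments of two different columns. The last holds because each tile meets a column.
\end{proof}

We now choose a particular frame. Let $w$ be good and $\mu\in\{\IDiam,\EDiam\}$. Apply Proposition \ref{taut}(2) to a diagram for $w$ that minimizes $\mu$, and call the result $\Delta_0$. Let $e$ be a boundary edge such that the two boundary arcs from $*$ to its ends differ in length by at most 1. These arcs are geodesics. Extend their union to a spanning tree $T$ of geodesics out of $*$.

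The interior edges of $T$ form a forest, each component of which meets $\partial\Delta_0$ in one vertex. Cut $\Delta_0$ open along this forest to obtain $\Pi$. Then $\Pi$ is simply bounded, all its vertices are on its boundary, and its boundary circuit walks around $T$ and then crosses $e$. Consecutive edges of $Y=T\cup e$ around a vertex, other than across the outer face, form a corner of $\partial\Pi$. By Lemma \ref{squares}, any two edges leaving a vertex of $Y$ therefore have related labels. So we have a frame, of height $H=\IDiam(\Delta_0)+2$.

\begin{Def}
The diagram $\Delta$ built from this frame with $N=2H$ is a \emph{$\mu$-mountain} for $w$. A simply bounded subdiagram of $\Delta$ is \emph{shallow} if no vertex of $\Pi$ lies in its interior.
\end{Def}

Each vertex of $\Pi$ is the top of $2H$ columns. So every vertex of a mountain is within $K$ of a column, and within $H+O(1)$ of $*$. The vertices of the columns have the same images in $X$ as vertices of $T$. Hence
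\begin{align}
H&\le\max\{\IDiam(w),\tfrac12 n\}+O(1) &&\text{if }\mu=\IDiam,\label{height}\\
\EDiam(\Delta)&\le\EDiam(w)+O(1) &&\text{if }\mu=\EDiam.\label{eheight}
\end{align}

\begin{Prop}\label{discs}
Let $\Delta$ be a mountain of perimeter $n$, and let $E$ be a simply bounded subdiagram whose boundary $\gamma$ has length $m$.
\begin{enumerate}
\item If $E$ is shallow, then $\diam(E)\le\frac12m+O(1)$. If also the vertices of $\gamma$ are within $k$ of $*$, then those of $E$ are within $k+O(1)$ of $*$.
\item If $E$ is not shallow, then $m\ge n$ and $\depth(E)\le H+O(1)$. Moreover, either $m\ge2H$, or else $*\in\gamma$ and $\Pi$ lies in the interior of $E$.
\end{enumerate}
\end{Prop}

\begin{proof}
From a vertex $x$ of $E$, follow a path of length at most $K$ towards a column, stopping if we meet $\gamma$. We arrive, inside $E$, at a vertex $x'$ that is either on $\gamma$ or is an interior vertex of $E$ on a column. Note that $*$ is not interior to $E$, because it lies on $\partial\Delta$.

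(1) If $x'$ is interior, follow its column in both directions until it meets $\gamma$. This must happen, since neither end of the column is interior. We obtain a chord $J_x$ of $E$ through $x'$. If $x'\in\gamma$, let $J_x$ be the point $x'$. The upper end of $J_x$ is at least as far from $*$ as $x'$, which proves the second claim.

Take two vertices $x_1,x_2$ of $E$. Their chords are equal or have disjoint interiors. In the latter case, planarity gives two arcs of $\gamma$ with disjoint interiors, one joining the ends of $J_{x_1}$ and the other joining the ends of $J_{x_2}$. Replace each arc by its chord; if the chords are equal, replace just one arc. By Lemma \ref{levels}, each replacement adds at most 1 to the length. The result is a closed walk in $E$, of length at most $m+2$, through $x_1'$ and $x_2'$. So $x_1$ and $x_2$ are within $\frac12m+1+2K$ of each other in $E$.

(2) Descending a column from $x'$ until it meets $\gamma$ shows that $\depth(E)\le H+1+K$. Let $q$ be a vertex of $\Pi$ interior to $E$. If $*\notin\gamma$, then each of the $2H$ columns from $*$ to $q$ meets $\gamma$ in one of its inner vertices, so $m\ge2H$. If $\gamma$ contains both $*$ and a vertex of $\Pi$, then again $m\ge2H$. In both cases $m\ge n$.

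In the remaining case $*\in\gamma$ and $\gamma$ misses $\Pi$. As $\Pi$ is connected, it lies in the interior of $E$. The vertices $y$ and $z$ of $\partial\Delta$ are not interior to $E$. So $\gamma$ meets the two columns of the seam in distinct vertices, at distances at least $|y|$ and $|z|$ from $*$. Hence $m\ge|y|+|z|+1=n$.
\end{proof}

\section{Main Theorems}

For each word of length at most 2 that has a simply bounded diagram, fix one, and call it \emph{small}. A \emph{$\mu$-range} is a diagram in which every simply bounded piece is small or is a $\mu$-mountain. Every null-homotopic word has a $\mu$-range: take any diagram and replace its simply bounded pieces, using Lemma \ref{squares}(1).

\begin{proof}[Proof of Theorem \ref{main}]
Take a $\mu$-range for $w$, with a single piece if $w$ has a simply bounded diagram. Let $E$ be a simply bounded subdiagram, with boundary $\gamma$ and boundary word $u$ of length $m$. It lies in one piece. If that piece is small, $E$ has bounded size and satisfies all the estimates below. So suppose it is a mountain $\Delta$, with basepoint $*$, height $H$, plateau $\Pi$, and boundary word $v$ of length $n$.

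We prove (1) for both values of $\mu$. If $E$ is shallow or $m\ge2H$, then $\depth(E)\le\frac12m+O(1)$ by Proposition \ref{discs}. Thus $\EDiam(E)\le\IDiam(E)\le m+O(1)$.

Otherwise $*\in\gamma$, the plateau is interior to $E$, and $m\ge n$. From \eqref{depth}, Proposition \ref{discs}(2) and \eqref{height} in the intrinsic case, and from \eqref{eheight} in the extrinsic case, we get
\begin{equation}\label{one}
\mu(E)\le\max\{\mu(v),\tfrac12n\}+\tfrac12m+O(1).
\end{equation}
Let $u'$ be the word read on $\gamma$ from $*$. It is good, so by Proposition \ref{taut}(2) it has a simply bounded diagram $E'$ with $\mu(E')\le\max\{\mu(u'),m\}+O(1)$. Replacing $E$ by $E'$ in $\Delta$ gives a new diagram for $v$.

From any vertex of $\Delta$ outside $E$, go to a nearby column and climb it, stopping on first meeting $\gamma$. We do meet $\gamma$, since the top of the column is interior to $E$. This takes at most $K+\frac12m$ steps, because $\gamma$ stays within $\frac12m$ of $*$. Then follow $\gamma$ to $*$. The whole path survives in the new diagram and has length at most $m+K$. Therefore
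\[\mu(v)\le\max\{\mu(u'),m\}+O(1)\le\mu(u)+m+O(1).\]
With \eqref{one} this gives $\mu(E)\le\mu(u)+\frac32m+O(1)$, proving (1) and its extrinsic version.

From now on $\mu=\IDiam$. Proposition \ref{discs} and \eqref{height} give
\begin{equation}\label{two}
\depth(E)\le\max\{\IDiam(m),\tfrac12m\}+O(1),
\end{equation}
since $n\le m$ when $E$ is not shallow. The depth of an arbitrary subdiagram $D$ is the largest depth of one of its pieces, so (2) follows from \eqref{depth} and \eqref{two}. Also by \eqref{two}, Lemma \ref{icicles} applies to $D$, for any basepoint, with $\varphi(k)=\IDiam(2k)+2k+O(1)$. This proves (3).

For (4), we may assume that the range is a single mountain. If $|\partial D|<\ell(w)$, every simply bounded piece of $D$ is shallow by Proposition \ref{discs}(2). Two vertices of $D$ are joined through a chain of distinct pieces. By Proposition \ref{discs}(1), crossing the first or last piece costs at most half its perimeter plus $O(1)$. Each other piece is crossed between boundary vertices, at a cost of at most half its perimeter. Adding these costs gives (4).
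\end{proof}

For Theorem \ref{sharp} we must also account for the distance from $*$ to each mountain.

\begin{Lemma}\label{range}
Suppose that $G$ is infinite. Every null-homotopic word $w$ has an $\IDiam$-range with the following property. If a mountain in it has boundary word $u$ and is based at distance $j$ from $*$, then $j+\IDiam(u)\le\IDiam(2j+\ell(u))$.
\end{Lemma}

\begin{proof}
The inequality is trivial for $j=0$. Call a component of $X\setminus\{1\}$ \emph{essential} if it contains a vertex.

Case 1: there are at least two essential components. Each then contains infinitely many vertices. Otherwise, take one with the fewest vertices, and a vertex $x$ in it. By homogeneity $X\setminus\{x\}$ has an essential component that misses $1$. It lies in the chosen one and has fewer vertices, a contradiction.

We show that any range will do. Let $u$ and $j\ge1$ be as in the statement. A disc minus finitely many points is connected, so the open edges of the loop $u$ at $1$ all lie in one component $B$ of $X\setminus\{1\}$. Choose a geodesic of length $j$ that ends at $1$ and otherwise lies in a different component, and let $g$ be its label.

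Let $\Delta'$ be any diagram for $gug^{-1}$, mapped to $X$ so that the subword $u$ starts at $1$. The open edges of any one piece of $\Delta'$ map into a single component. So the part of $\partial\Delta'$ labeled $u$ traverses the whole boundary of each piece that it uses. It is therefore closed, and these pieces form a diagram $D$ for $u$. The remaining pieces form a connected subcomplex containing the basepoint of $\Delta'$. As $\Delta'$ is simply connected, this subcomplex meets $D$ only at the end of the path labeled $g$. That vertex is at distance $j$ from the basepoint. Hence $\IDiam(\Delta')\ge j+\IDiam(u)$, as required.

Case 2: there is exactly one essential component. The link $\Lambda$ of $1$ in $X$ has the letters as vertices, with an edge from $a$ to $b$ for each corner $a^{-1}b$ of a relator. Since $X$ is simply connected, the Mayer--Vietoris sequence matches the components of $\Lambda$ with those of $X\setminus\{1\}$. Let $L$ be the set of letters in the component of $\Lambda$ that matches the essential one. A letter outside $L$ is trivial in $G$, and its inverse is also outside $L$. So $L$ is closed under inversion and generates $G$.

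We claim that any two letters of $L$ are related. If all edges of $\Lambda$ within $L$ came from relators of length at most 2, all letters of $L$ would be equal in $G$, and $G$ would have order at most 2. So some edge comes from a longer relator, and $a\sim a$ for some $a\in L$ by Lemma \ref{squares}. It now suffices to show that if $a\sim a$ and $b$ is adjacent to $a$ in $\Lambda$, then $a\sim b$. For a relator of length at least 3, this is Lemma \ref{squares}(1). Otherwise the relator is $a^{-1}b$ up to inversion and cyclic permutation, or it is $a^{\pm1}$ and $b=a^{-1}$. Glue its 2-cell to one boundary edge of an $(a,a)$-square. This gives a simply bounded diagram for $a^{-1}ba^{-1}a$ or for $a^{-1}a^{-1}a$, respectively, and Lemma \ref{squares}(1) gives $a\sim b$. The claim follows.

Delete from $w$ all letters outside $L$. The remaining word is good or has length at most 2. So it has a range that is a single mountain or contains no mountain. Restore each deleted letter by attaching a small diagram of perimeter 1 at the appropriate boundary vertex. Any mountain in the result has $j=0$.
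\end{proof}

If $G$ is one-ended and no generator is trivial, then we are in Case 2 and $L$ contains every letter. So all null-homotopic words of length at least 3 are good, and have simply bounded diagrams, as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{sharp}]
If $G$ is finite, then $\IDiam$ is bounded. To see this, choose a geodesic word $y_g$ for each $g\in G$ and a diagram for each word $y_gay_{ga}^{-1}$, and glue these diagrams along their geodesic sides. Any 1-combing of a diagram of least diameter is then tame for a fixed constant function.

Let $G$ be infinite. Then $\IDiam(2k)\ge k$, as the words $gg^{-1}$ with $g$ geodesic show. We verify the hypothesis of Lemma \ref{icicles}, with $\varphi(k)=\IDiam(2k)+O(1)$, for a range given by Lemma \ref{range}.

Let $E$ and $k$ be as in that hypothesis, and suppose that $E$ lies in a piece based at distance $j$ from $*$. Then $j\le k$ and $|\partial E|\le2(k-j)$. If the piece is small, or if $E$ is a shallow subdiagram of a mountain, then all vertices of $E$ are within $k+O(1)$ of $*$; in the second case this is Proposition \ref{discs}(1). Otherwise the boundary word $u$ of the mountain satisfies $\ell(u)\le|\partial E|\le2(k-j)$ by Proposition \ref{discs}(2). By \eqref{height} and Lemma \ref{range}, the distance from $*$ to any vertex of the mountain is at most
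\[j+\max\{\IDiam(u),\tfrac12\ell(u)\}+O(1)\le\IDiam(2k)+O(1).\]
This proves the first statement.

The second is a slight sharpening of the argument for \cite[Prop.~3.2]{BH}. Let $t=k-\frac12$ with $k\ge1$, and let $w$ be null-homotopic with $1\le\ell(w)\le2k$. Take a diagram $\Delta$ for $w$ with a $g$-tame 1-combing $\Psi$. Every open edge of $\partial\Delta$ has coarse distance at most $t$. So the combing paths that end in open edges stay within coarse distance $g(t)$.

The map $\Psi$ is onto, because the boundary of a disc cannot be contracted in the plane without crossing each interior point. Open edges are dense in $\partial\Delta$, so these paths are dense in $\Delta$. Thus every vertex lies in the closure of an open cell of coarse distance at most $g(t)$, and is within $g(t)+1$ of $*$. Hence $g(k)\ge g(k-\frac12)\ge\IDiam(2k)-1$. The case $t=0$ is trivial.
\end{proof}

\begin{remark}
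Applying the extrinsic form of Theorem \ref{main}(1) to each piece shows that every subdiagram $D$ of an $\EDiam$-range satisfies $\EDiam(D)\le\EDiam(|\partial D|)+3|\partial D|+O(1)$. So the extrinsic analogue of the subdiagram diameter function is equivalent to $\EDiam$. This does not yield an extrinsic tame filling function, because an edge whose image is near $1$ in $X$ may have an icicle of arbitrarily large perimeter.
\end{remark}

\section{Variation-Tame Filling Functions and Filling Length}

For a path $\alpha$ in a diagram, let $V(\alpha)$ be the total variation of $d(*,\alpha(\cdot))$.

\begin{Def}[\cite{H}]
A non-decreasing $f:\N[\frac14]\to\N[\frac14]$ is an \emph{intrinsic variation-tame filling function} if every null-homotopic word has a diagram with a 1-combing $\Psi$ such that $V(\Psi(x,\cdot)|_{[0,s]})\le f(d(*,\Psi(x,s)))$ for all $x$ and $s$.
\end{Def}

The \emph{filling length} $\FL(w)$ is the least $L$ such that $w$ can be converted to the empty word, through words of length at most $L$, by free reductions, free expansions and applications of relators. Let $\FL(n)$ be the maximum over null-homotopic words of length at most $n$. An \emph{elementary move} on an edge path inserts or deletes a backtrack, or pushes a subpath across a 2-cell. We use the following fact from \cite{GR}; see also \cite[\S2]{BR2}. Each null-homotopic $w$ has a diagram whose boundary circuit can be contracted within the diagram, fixing the basepoint, by elementary moves through loops of length at most $\FL(w)+O(1)$.

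Let $\ch(\alpha)$ be the number of \emph{changes} of open cell along $\alpha$. This is the supremum, over all times $s_0<\dots<s_q$, of the number of $i$ for which $\alpha(s_i)$ and $\alpha(s_{i+1})$ lie in different open cells. Then
\begin{equation}\label{changes}
\tfrac14\ch(\alpha)\le V(\alpha)\le\rho\ch(\alpha).
\end{equation}
For the first inequality, note that the coarse distance is congruent modulo 1 to $0$, $\frac12$ or $\frac14$ on open cells of dimension 0, 1 or 2. So a path on which it is constant stays in one open cell. The second holds because the coarse distances of incident cells differ by at most $\rho$.

Theorem \ref{variation} follows from the next two propositions. The first adapts Gersten's argument that asynchronously combable groups have linear filling length \cite{Ge}.

\begin{Prop}
If $g$ is an intrinsic variation-tame filling function, then
\[\FL(n)\le8\rho\,g(n/2)+n+O(1).\]
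\end{Prop}

\begin{proof}
Let $w$ be null-homotopic with $\ell(w)\le n$, and let $\Delta$ and $\Psi$ be as in the definition. Boundary points have coarse distance at most $n/2$. By \eqref{changes}, every combing path has at most $4g(n/2)$ changes.

Parametrize the boundary circuit by $[0,\ell(w)]$, and regard $\Psi$ as a map on the rectangle $[0,\ell(w)]\times[0,1]$. The open stars of the vertices cover $\Delta$. Subdivide the rectangle by a grid, including the vertical lines at integers, so finely that each grid square maps into one open star. Choose a vertex in the closure of each open cell of $\Delta$, and assign to each grid point the vertex chosen for the cell containing its image. Adjacent grid points receive vertices at distance at most $\rho$.

Label each grid edge by the label of a path of length at most $\rho$ between the two assigned vertices, taking the empty word when they coincide. On the top side, use instead the letters of $w$ and empty words, so that this side reads $w$. This is possible because along each boundary edge the assigned vertex changes at most once, from one endpoint to the other. Now each grid square reads a null-homotopic word of length at most $4\rho$. Each vertical line reads a word of length at most $4\rho g(n/2)$. The left, right and bottom sides read the empty word.

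Move the path along the left and top sides to the path along the bottom and right sides, one square at a time. Use paths that go along the bottom, up one vertical line, across one grid edge, up the next vertical line, and along the top. Their labels have length at most $8\rho g(n/2)+\rho+n$. Only finitely many words occur around squares, so crossing a square needs only $O(1)$ extra letters.
\end{proof}

\begin{Prop}
There is a constant $C\in\N$ such that $t\mapsto C\FL(2\lceil t\rceil+C)+Ct+C$ is an intrinsic variation-tame filling function.
\end{Prop}

\begin{proof}
First let $w$ be good, of length $n$. Let $Y$ be a cycle labeled $w$, let $e$ be an edge opposite $*$, and let $t_0,\dots,t_M$ be the simple path from $z$ to $y$ in the rest of $Y$. For $\Pi$, take a diagram for the appropriate cyclic permutation of $w$ whose boundary contracts through loops of length at most $\FL(n)+O(1)$. By Lemma \ref{squares}(2), this is a frame, of height $\lfloor n/2\rfloor+2$. Build $\Delta$ from it with $N=1$.

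Let $\kappa_k$ be the column ending at $q_k$, and let $\sigma$ be the part of $\kappa_0$ from $z$ to $q_0$. Let $b_k$ be the part $q_k,\dots,q_M,q_0$ of the boundary circuit of $\Pi$. We deform edge paths from $*$ to $z$ by elementary moves as follows:
\[[*,y]\,e\;\to\;\kappa_Mb_M\sigma^{-1}\;\to\;\kappa_{M-1}b_{M-1}\sigma^{-1}\;\to\cdots\to\;\kappa_0b_0\sigma^{-1}\;\to\;\kappa_0\sigma^{-1}\;\to\;[*,z].\]
The first step crosses the two tiles of the seam. Each of the next $M$ steps crosses one strip, a tile at a time, through paths that climb one column, cross a rung, and continue up the next column. Each tile is crossed by one of finitely many fixed sequences of moves inside it. The last two steps contract $b_0$ in $\Pi$ and cancel backtracks.

Every edge path that occurs has length at most $\FL(n)+2n+O(1)$. By Lemma \ref{levels}, its $i$th vertex is at distance at least $\min\{i,n/2\}-O(1)$ from $*$.

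Each elementary move is realized by a homotopy supported in one closed cell, through paths having $O(1)$ changes there. We obtain a homotopy $\beta_s$, $0\le s\le1$, from $[*,y]e$ to $[*,z]$ with fixed endpoints. Parametrize $e$ by $[0,1]$. For $s\le\frac12$, comb the point $e(s)$ by following $[*,y]$, running along $e$ to $e(2s)$, and returning to $e(s)$. For $s\ge\frac12$, follow $\beta_{2s-1}$ and then return along $e$ to $e(s)$. Comb all other boundary points along $[*,y]$ or $[*,z]$. After matching parametrizations, which does not affect changes, this is a 1-combing.

Suppose that a combing path reaches a point at coarse distance $t$ after $c$ changes. The estimates above give
\[c\le2\FL(n)+4n+O(1)\quad\text{and}\quad t\ge\min\{c/2,\,n/2\}-O(1).\]
So either $c\le2t+O(1)$ or $n\le2t+O(1)$. In both cases $c\le2\FL(2\lceil t\rceil+C_1)+8t+C_1$ for a constant $C_1$. By \eqref{changes}, the variation up to that point is at most $\rho$ times this bound.

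Finally, take any diagram for an arbitrary null-homotopic word. Replace each simply bounded piece of perimeter at least 3 by the diagram just built, and each other simply bounded piece by a small diagram. Comb each small diagram by the same recipe, using any fixed sequence of elementary moves, and comb each piece that is an edge along itself. In every piece, the combing paths to boundary vertices are geodesics. So we may precede the combing paths of each piece by the resulting geodesic from $*$ to its basepoint. If this geodesic has length $j$, it adds $j$ both to the variation and to all coarse distances in the piece. The resulting 1-combing satisfies the required bound.
\end{proof}

\end{document}
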